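\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Divisor and circle problems with restricted digits]{The divisor and circle problems for integers with restricted digits: general digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integers whose base $g$ digits lie in a set $\D$ with $|\D|>g^{64/89}$. Over these integers we obtain a power saving for sums of Hecke eigenvalues. If the differences of the digits have no common factor, we also obtain asymptotic formulae in the divisor problem and the circle problem. Nothing is assumed about the $L^1$ norm of the Fourier transform of the set.
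\end{abstract}

\maketitle

\section{Introduction}

This article concerns the divisor problem and the circle problem on sparse sets defined by digits. Fix a base $g\geq 3$ and a set $\D\subset\{0,1,\dots,g-1\}$ with at least two elements. Let $\A$ be the set of positive integers all of whose base $g$ digits lie in $\D$, and put $\A(x)=\A\cap[1,x]$. For large $x$ we have $|\A(x)|\asymp x^{\sigma}$, where $\sigma=\log|\D|/\log g$. The arithmetic of these sets was studied by Erd\H{o}s, Mauduit and S\'ark\"ozy \cite{EMS} and then by many others (see \cite{DM}, \cite{Ko}, \cite{BS}, \cite{May}). To sum the divisor function $\tau(n)$, or the number $r(n)$ of representations as a sum of two squares, one has to understand $\A(x)$ in progressions to moduli as large as $x^{1/2}$. As far as we know, this has been possible only when the Fourier transform of the set has an unusually small $L^1$ norm, for instance when a single digit is missing (see \cite{Na}, \cite{JK}). We show that having enough digits suffices.

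For $k\geq0$ we write $\A_k=\{\sum_{i<k}d_ig^i : d_i\in\D\}$.

\begin{theorem}\label{main}
Suppose that $\sigma>64/89$.
\begin{enumerate}
\item Let $f$ be a holomorphic newform with normalized Hecke eigenvalues $\lambda_f(n)$. For any $\epsilon>0$,
\[
\sum_{n\in\A(x)}\lambda_f(n)\ll_{f,g,\epsilon} x^{\sigma/2+32/89+\epsilon}.
\]
\item Suppose also that the differences of the elements of $\D$ have greatest common divisor $1$. There are constants $C_0$, $C_1>0$, $C_2$ and $c>0$, depending on $g$ and $\D$, such that
\begin{align*}
\sum_{n\in\A(x)}\tau(n)&=\sum_{n\in\A(x)}(C_1\log n+C_0)+O\big(x^{\sigma}e^{-c\sqrt{\log x}}\big),\\
\sum_{n\in\A(x)}r(n)&=C_2\,|\A(x)|+O\big(x^{\sigma}e^{-c\sqrt{\log x}}\big).
\end{align*}
The leading constants are the local densities
\begin{align*}
C_1&=\frac{\varphi(g)}{g}\lim_{l\to\infty}\frac1{|\A_l|}\sum_{n\in\A_l}\tau\big((n,g^l)\big),\\
C_2&=\pi\lim_{l\to\infty}\frac1{|\A_l|}\sum_{n\in\A_l}\frac{\#\{u,v \bmod g^l: u^2+v^2\equiv n \bmod g^l\}}{g^l}.
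\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
Since $64/89=0.719\ldots$, both parts apply to any six digits in base $10$, and to any one missing digit in any base $g\geq4$. Under Selberg's eigenvalue conjecture the proof works for $\sigma>2/3$. We do not reach the middle-third Cantor set, where $\sigma=0.630\ldots$, even under that conjecture.
\end{remark}

The set $\A$ enters mainly through the fact that its low digits and its high digits vary independently. For cusp forms the underlying estimate is the following. Throughout, $\theta=7/64$.

\begin{theorem}\label{bilinear}
Let $f$ be a holomorphic newform, let $K\geq1$ be an integer and let $B\geq1$. For all complex numbers $\alpha_a$ and $\beta_b$,
\[
\sum_{0\leq a<K}\ \sum_{1\leq b\leq B}\alpha_a\beta_b\,\lambda_f(a+Kb)\ll_{f,\epsilon}(KB)^{\epsilon}\big(B^{1/2}+K^{1/2}B^{1/4+\theta/2}\big)\|\alpha\|\,\|\beta\|.
\]
\end{theorem}

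For $K\leq B^{25/64}$ the first term dominates. It is the size one expects for a $K\times B$ matrix with random entries.

Let us compare this with the Fourier method. Put $x=g^k$ and $F_k(\xi)=\sum_{n\in\A_k}e(n\xi)$, and suppose that $\int_0^1|F_k(\xi)|\,d\xi\ll x^{\sigma-\varrho}$. Wilton's bound \cite{Wi} for additive twists of $\lambda_f$ then gives $O(x^{\sigma+1/2-\varrho+\epsilon})$ for the sum over $\A_k$. This is non-trivial when $\varrho>1/2$, and the same condition is what the large sieve needs in order to reach moduli of size $x^{1/2}$. Chow, Varj\'u and Yu \cite{CVY} verified it for one missing digit in every base $g\geq5$. For a general digit set one only has Parseval's identity, which gives $\varrho=\sigma/2$. The resulting bound $x^{\sigma/2+1/2+\epsilon}$ is worse than trivial for every $\sigma<1$. Theorem \ref{main} replaces the exponent $1/2$ in it by $32/89$.

\medskip
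\textbf{Comment on the method.} We regard the low digits as a congruence condition modulo a power $K$ of $g$ and build this condition into the automorphic form. This is a geometric version of Munshi's conductor lowering \cite{Mu}. The high digits are removed by Cauchy's inequality, which leaves the mean square of a form of large level on a piece of a horocycle. Following Cauchy's inequality by equidistribution is an idea of Venkatesh \cite{Ve}, and our use of averages over discs is familiar from lattice point counting, see Gorodnik and Nevo \cite{GN}. The mean square is an average of shifted convolution sums in progressions. For the divisor function, sums of this kind were studied by Grimmelt and Merikoski \cite{GM}. We apply the spectral gap to a matrix-valued function whose norm is invariant under the full modular group. The level then costs a factor $K$, where the square root of the index of the congruence subgroup would be $K^{3/2}$.

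\medskip
\textbf{Notations.} We write $e(z)=e^{2\pi iz}$, and $\|\alpha\|$ is the $\ell^2$ norm of a sequence. A star restricts a sum to reduced residues, and $m\mid g^\infty$ means that $m$ divides a power of $g$. Euler's constant is $\gamma_0$. The small positive numbers $\epsilon$ and $c$ may change from line to line. Implied constants may depend on $\epsilon$, $g$, $\D$, $f$ and the level $N$.

\section{Sketch of proof}

We outline the case of a cusp form of level one and ignore factors $x^\epsilon$. Let $K$ be a power of $g$ and let $B=x/K$. The elements of $\A(x)$ are essentially the numbers $a+Kb$ with $a<K$ and $b\leq B$ in two fixed sets. After Cauchy's inequality in $b$ we need to bound
\[
\sum_{b\leq B}\Big|\sum_{a<K}\alpha_a\lambda_f(a+Kb)\Big|^2 .
\]
By Parseval's identity this is roughly $x\int_0^1|G(t+i/B)|^2dt$, where
\[
G(z)=\sum_{j\bmod K}w_j\,\Phi\Big(\frac{z+j}{K}\Big),\qquad \|w\|^2=\frac{\|\alpha\|^2}{K},
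\]
and $\Phi$ is the bounded function attached to $f$. The segment $t+i/B$ lies in a hyperbolic disc of area $B$, and its unit neighbourhood fills a positive proportion of that disc. So it is enough to bound the average of $|G|^2$ over the disc.

This average splits into the mean value of $|G|^2$, which we call the zero frequency, and the contribution of the rest of the spectrum. The functions $\Phi((z+j)/K)$ are almost orthogonal, so the zero frequency gives $\|\alpha\|^2/K$. For the rest we view $|G|^2$ as a Hermitian form in $w$. Its matrix has Hilbert--Schmidt norm $K$, and averaging over the disc saves $B^{1/2-\theta}$ in this norm. Altogether we get
\[
x\big(K^{-1}+B^{\theta-1/2}\big)\|\alpha\|^2 .
\]
The two terms agree when $K=x^{25/89}$, and they then equal $x^{64/89}\|\alpha\|^2$.

For $\tau(n)$ and $r(n)$ the function $\Phi$ is an Eisenstein series. We cut it at height $K$. The lower part still satisfies the above estimate. The upper part is supported near fractions with denominator at most $B^{1/2}=x^{32/89}$. These are within reach of the large sieve, and the smallest denominators give the main term.

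\section{Preliminaries}

\subsection{Automorphic functions}
Let $\Gamma=SL_2(\Z)$, and let $d\mathrm{v}$ be the hyperbolic area on the upper half-plane $\HH$. Fix an integer $\kappa\geq0$. For a real matrix $M$ with positive determinant and bottom row $(m_1,m_2)$, put
\[
(\Phi|M)(z)=\Big(\frac{m_1z+m_2}{|m_1z+m_2|}\Big)^{-\kappa}\Phi(Mz).
\]
A measurable function $\Phi$ has \emph{weight $\kappa$ and level $N$} if $\Phi|\gamma=\Phi$ for all $\gamma\in\Gamma_1(N)$. Its Fourier coefficients are
\[
\widehat\Phi(n,y)=\int_0^1\Phi(\xi+iy)e(-n\xi)\,d\xi .
\]
If two bounded functions $\Phi_1,\Phi_2$ are invariant under a congruence subgroup $\Gamma'$, we let $\langle\Phi_1,\Phi_2\rangle$ be the mean value of $\Phi_1\overline{\Phi_2}$ on $\Gamma'\backslash\HH$, and $\|\Phi\|_2^2=\langle\Phi,\Phi\rangle$. This inner product does not depend on $\Gamma'$. It is preserved by $\Phi\mapsto\Phi|M$ when $M$ has rational entries.

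\subsection{The spectral gap}
Let $D(z,R)$ be the hyperbolic disc with centre $z$ and radius $R$, and let $\M_R\psi(z)$ be the average of a function $\psi$ over $D(z,R)$.

\begin{lemma}\label{gap}
Let $q\geq1$ and $R\geq1$. If $\psi\in L^2(\Gamma(q)\backslash\HH)$ has mean value $\psi_0$, then
\[
\|\M_R\psi-\psi_0\|_2\ll Re^{-(1/2-\theta)R}\|\psi\|_2 ,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
By Kim and Sarnak \cite[Appendix 2]{KS}, the spectrum of the Laplacian on the orthogonal complement of the constants lies in $[1/4-\theta^2,\infty)$. The corresponding spherical functions are $O((1+t)e^{-(1/2-\theta)t})$ at distance $t$ from the centre. The operator $\M_R$ acts on each spectral component by the average of the spherical function over a disc of radius $R$ (see \cite[Chapters 1 and 7]{Iw}). This average is $O(Re^{-(1/2-\theta)R})$.
\end{proof}

\subsection{Heights of Hecke points}
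Let $\hgt(z)=\max_{\gamma\in\Gamma}\operatorname{Im}\gamma z$, and let $\Delta_K$ be the set of $2\times2$ integer matrices of determinant $K$. Put
\[
H_K(z)=1+\hgt(z)\mathbf 1_{\hgt(z)\leq K},\qquad T_K(z)=\sum_{M\in\Gamma\backslash\Delta_K}H_K(Mz).
\]
Integrating over the standard fundamental domain, we see that $H_K$ has mean value $O(\log 2K)$.

\begin{lemma}\label{hecke}
We have $\|T_K\|_2\ll K^{1+\epsilon}$.
\end{lemma}

\begin{proof}
The lattice $L=(\operatorname{Im}z)^{-1/2}(\Z+\Z z)$ has covolume $1$, and its shortest non-zero vector has length $\hgt(z)^{-1/2}$. The cosets $M$ correspond to the $O(K^{1+\epsilon})$ sublattices $L'$ of index $K$. If $v$ is a shortest non-zero vector of $L'$, then $\hgt(Mz)=K/|v|^2$. Thus $\hgt(Mz)\leq K$ implies $1\leq|v|\leq2K^{1/2}$.

Write $v=dv_0$ with $v_0$ primitive in $L$, and complete $v_0$ to a basis $v_0,v_1$ of $L$. Then $d\mid K$, and $L'$ is generated by $dv_0$ and $(K/d)v_1+tv_0$ for some $t \bmod d$. So each pair $(d,v_0)$ arises from at most $d$ sublattices, and
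\[
T_K(z)\ll K^{1+\epsilon}+K\sum_{d\mid K}\frac1d\sum_{\substack{v_0\in L\ \mathrm{primitive}\\ 1/d\leq|v_0|\leq2K^{1/2}}}\frac1{|v_0|^2}.
\]
Up to sign, $L$ has at most one primitive vector of length less than $1$. For $t\geq1$ it has $O(t^2)$ primitive vectors of length at most $t$. Hence the inner sum is $O(\log 2K+\hgt(z)\mathbf 1_{\hgt(z)\leq d^2})$. The function $\hgt\cdot\mathbf 1_{\hgt\leq d^2}$ has $L^2$ norm $O(d)$, and the lemma follows.
\end{proof}

\subsection{Sums over digits}
We have $F_k(\xi)=\prod_{i<k}F_1(g^i\xi)$. The next two lemmas are of a standard type (compare \cite{EMS}, \cite{Ko}, \cite{May}). We include the proofs.

\begin{lemma}\label{sieve}
For $k\geq1$, $M\geq1$ and real $t$,
\[
\sum_{M<m\leq2M}\frac1m\sideset{}{^\star}\sum_{h\bmod m}\Big|F_k\Big(\frac hm+t\Big)\Big|\ll|\A_k|\,M^{\epsilon}\big(M^{1-3\sigma/2}+M|\A_k|^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
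Choose $k_1,k_2\geq0$ with $k_1+k_2\leq k$, $g^{k_1}\leq M$, $g^{k_2}\leq M^2$ and $g^{k_1+k_2}\asymp\min(M^3,g^k)$. With $L=g^{k_1}$ we have
\[
|F_k(\xi)|\leq|\D|^{k-k_1-k_2}\,|F_{k_1}(\xi)|\,|F_{k_2}(L\xi)|.
\]
Fix $d\mid L$ and consider the moduli with $(m,L)=d$. The fractions $h/m$ are $d/(4M^2)$-spaced modulo $1$, and $L\leq M^2/d$. The large sieve \cite[Theorem 7.7]{IK} gives
\[
\sum_{m,h}|F_{k_1}(h/m+t)|^2\ll d^{-1}M^2|\D|^{k_1}.
\]
The points $Lh/m$ are reduced fractions with denominator $m/d$, and each occurs at most $d$ times modulo $1$. Therefore
\[
\sum_{m,h}|F_{k_2}(Lh/m+Lt)|^2\ll dM^2|\D|^{k_2}.
\]
By Cauchy's inequality the sum in the lemma is $O(\tau(L)M|\D|^{k}g^{-\sigma(k_1+k_2)/2})$, as required.
\end{proof}

\begin{lemma}\label{small}
Suppose that the differences of the elements of $\D$ have greatest common divisor $1$.
\begin{enumerate}
\item If $(h,m)=1$ and $m\nmid g^\infty$, then $F_k(h/m)\ll|\A_k|\exp(-ck/\log 2m)$.
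\item For $j\geq1$ and $Z\geq1$, there are $O(|\A_j|Z^{-c})$ elements $a\in\A_j$ with $(a,g^j)>Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the hypothesis, $|F_1(\xi)|=|\D|$ only when $\xi$ is an integer. So $|F_1(\xi)|\leq(1-c)|\D|$ when $\xi$ is at distance at least $1/(2g)$ from $\Z$. Each $g^ih/m$ is at distance at least $1/m$ from $\Z$. As long as this distance is less than $1/(2g)$, it is multiplied by $g$ when $i$ increases by one. Hence it is at least $1/(2g)$ for some $i$ in every run of $O(\log2m)$ consecutive values.

(2) Let $\omega$ be the number of primes dividing $g$. For such a prime $p$, let $p^s\,\|\,g$ and let $v$ be least with $p^v>Z^{1/\omega}$. If $(a,g^j)>Z$, then for some $p$ we have $v\leq sj$ and $p^v\mid a$. Let $si<v$. Once the digits $d_0,\dots,d_{i-1}$ are fixed, the congruence $a\equiv0\bmod p^{si+1}$ allows at most one class modulo $p$ for $d_i$. The elements of $\D$ are not all congruent modulo $p$. So the proportion of $a\in\A_j$ with $p^v\mid a$ is at most $(1-1/|\D|)^{v/s}\ll Z^{-c}$.
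\end{proof}

\section{Set-up}

\subsection{The variance}
For a function $\Phi$ of weight $\kappa$ and level $N$, define
\[
U_d\Phi(z)=\frac1d\sum_{j\bmod d}\Phi\Big(z+\frac jd\Big),\qquad \nu(d)=d\,\|U_d\Phi\|_2^2 .
\]
Both theorems rest on the following estimate, which we prove in this section and the next two.

\begin{proposition}\label{variance}
Let $K\geq1$ be an integer and let $B\geq1$. Let $\Phi$ have weight $\kappa$ and level $N$, with $|\Phi|^2\leq H_K$. Put
\[
\mathcal V=\int_1^2\sum_{b\in\Z}\Big|\sum_{0\leq a<K}\alpha_a\,\widehat\Phi\Big(a+Kb,\frac u{KB}\Big)\Big|^2du .
\]
Then
\[
\mathcal V\ll(KB)^\epsilon\Big(\frac1K\sum_{0\leq a<K}\nu\big((a,K)\big)|\alpha_a|^2+B^{\theta-1/2}\|\alpha\|^2\Big).
\]
\end{proposition}

\subsection{Applying the congruence modulo $K$}
Define
\[
\Phi_a(z)=\frac1K\sum_{j\bmod K}e\Big(-\frac{aj}K\Big)\Phi\Big(\frac{z+j}K\Big).
\]
We substitute $\xi=(t+j)/K$ in the definition of $\widehat\Phi$ and get
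\[
\widehat\Phi\Big(a+Kb,\frac u{KB}\Big)=\int_0^1e\Big(-\frac{at}K\Big)\Phi_a\Big(t+\frac{iu}B\Big)e(-bt)\,dt .
\]
By Parseval's identity,
\[
\mathcal V=\int_1^2\!\!\int_0^1\Big|\sum_{0\leq a<K}\alpha_a\,e\Big(-\frac{at}K\Big)\Phi_a\Big(t+\frac{iu}B\Big)\Big|^2dt\,du .
\]
We expand $e(-at/K)=\sum_{l\geq0}(-2\pi it)^l(a/K)^l/l!$ and use Minkowski's inequality. The coefficients $\alpha_a(a/K)^l$ are at most $|\alpha_a|$ in absolute value, and $\sum_l(2\pi)^l/l!$ converges. It is therefore enough to prove the bound of the proposition, for all $\alpha$, with $\mathcal V$ replaced by
\[
\mathcal I=\int_1^2\!\!\int_0^1\Big|G\Big(t+\frac{iu}B\Big)\Big|^2dt\,du,\qquad G=\sum_{0\leq a<K}\alpha_a\Phi_a .
\]
Note that
\begin{equation}\label{Gw}
G(z)=\sum_{j\bmod K}w_j\Phi\Big(\frac{z+j}K\Big),\qquad w_j=\frac1K\sum_a\alpha_ae\Big(-\frac{aj}K\Big),\qquad\|w\|^2=\frac{\|\alpha\|^2}K .
\end{equation}

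\subsection{Passing to a disc}
Let $\Omega=\{t+iu/B:0\leq t\leq1,\ 1\leq u\leq2\}$. On $\Omega$ we have $d\mathrm v=Bu^{-2}dt\,du$. The distance from $t+iy$ to $i$ has hyperbolic cosine $(t^2+y^2+1)/(2y)$, which is at most $3B$ on $\Omega$. Put $R=1+\log6B$. Then $\Omega\subset D(z,R)$ for every $z\in D(i,1)$, and $D(z,R)$ has area $\asymp B$. Thus $\mathcal I\ll\M_R|G|^2(z)$ for all these $z$. Integrating over $z$ gives
\begin{equation}\label{split}
\mathcal I\ll\|G\|_2^2+\mathcal E,\qquad
\mathcal E=\int_{D(i,1)}\Big|\M_R|G|^2(z)-\|G\|_2^2\Big|\,d\mathrm v(z).
\end{equation}

\section{Estimates for the zero frequency}

\begin{lemma}\label{zero}
We have
\[
\|G\|_2^2\ll K^{\epsilon-1}\sum_{0\leq a<K}\nu\big((a,K)\big)|\alpha_a|^2 .
\]
\end{lemma}

\begin{proof}
Since $\Phi_a(z+1)=e(a/K)\Phi_a(z)$, the functions $\Phi_a$ are pairwise orthogonal. So it suffices to show that $\|\Phi_a\|_2^2\ll K^{\epsilon-1}\nu(d)$, where $d=(a,K)$. Write $\mathbf n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. By the invariance of the inner product,
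\begin{equation}\label{circ}
\|\Phi_a\|_2^2=\frac1K\sum_{j\bmod K}e\Big(-\frac{aj}K\Big)\rho(j),\qquad\rho(j)=\big\langle\Phi|\mathbf n(j/K),\Phi\big\rangle .
\end{equation}

Let $(s,NK)=1$ and $s\equiv1\bmod N$. Choose $\gamma=(\gamma_{il})\in\Gamma$ congruent to $\operatorname{diag}(\bar s,s)$ modulo $NK^2$, so that $\gamma\in\Gamma_1(N)$. With $j'=js^2$ we have
\[
\mathbf n\Big(\frac jK\Big)\gamma\,\mathbf n\Big(-\frac{j'}K\Big)=
\begin{pmatrix}
\gamma_{11}+\dfrac{j\gamma_{21}}K&\ \gamma_{12}+\dfrac{j\gamma_{22}-j'\gamma_{11}}K-\dfrac{jj'\gamma_{21}}{K^2}\\[2mm]
\gamma_{21}&\gamma_{22}-\dfrac{j'\gamma_{21}}K
\end{pmatrix},
\]
and this matrix also lies in $\Gamma_1(N)$. Hence $\Phi|\mathbf n(j/K)\gamma=\Phi|\mathbf n(j'/K)$. Applying $\gamma$ to both entries of the inner product gives $\rho(js^2)=\rho(j)$. By \eqref{circ} we get $\|\Phi_{as^2}\|_2=\|\Phi_a\|_2$.

The admissible $s$ cover a subgroup of index at most $\varphi(N)$ in $(\Z/(K/d)\Z)^\times$, and the squaring map on this group has a kernel of size $O(K^\epsilon)$. So $as^2$ takes $\gg K^{1-\epsilon}/d$ values modulo $K$, all divisible by $d$. Finally, the sum of $\Phi_{a'}(z)$ over the classes $a'\bmod K$ with $d\mid a'$ equals $U_d\Phi(z/K)$. By orthogonality,
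\[
\frac{K^{1-\epsilon}}d\,\|\Phi_a\|_2^2\ll\sum_{\substack{a'\bmod K\\ d\mid a'}}\|\Phi_{a'}\|_2^2=\|U_d\Phi\|_2^2=\frac{\nu(d)}d. \qedhere
\]
\end{proof}

\section{Estimates for the non-zero spectrum}

\begin{lemma}\label{nonzero}
We have $\mathcal E\ll(KB)^\epsilon B^{\theta-1/2}\|\alpha\|^2$.
\end{lemma}

\begin{proof}
Let $\mathcal H=\Gamma_1(N)\backslash\Delta_K$. The function $\Phi|M$ depends only on the coset of $M$ in $\mathcal H$. The group $\Gamma$ permutes $\mathcal H$ by right multiplication. Its normal subgroup $\Gamma'=\Gamma(NK)$ acts trivially, because $M\gamma M^{-1}\in\Gamma(N)$ for $\gamma\in\Gamma'$ and $M\in\Delta_K$.

Consider the matrix-valued function
\[
\Psi(z)=\Big((\Phi|M)(z)\,\overline{(\Phi|M')(z)}\Big)_{M,M'\in\mathcal H}.
\]
The automorphy factors cancel in each entry, so
\begin{equation}\label{equiv}
\Psi_{M,M'}(\gamma z)=\Psi_{M\gamma,M'\gamma}(z)\qquad(\gamma\in\Gamma).
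\end{equation}
In particular every entry is a bounded function on $\Gamma'\backslash\HH$. Let $\Psi_0$ be the matrix of their mean values. By \eqref{equiv}, $\Psi_0$ is unchanged when its rows and columns are both permuted by an element of $\Gamma$. The operator $\M_R$ commutes with the action of $\Gamma$, so $\M_R\Psi$ also satisfies \eqref{equiv}. It follows that
\[
\delta(z)=\|\M_R\Psi(z)-\Psi_0\|_{\mathrm{HS}}
\]
is invariant under the whole of $\Gamma$. Here $\|\cdot\|_{\mathrm{HS}}$ is the $\ell^2$ norm of the entries.

The matrices $\left(\begin{smallmatrix}1&j\\0&K\end{smallmatrix}\right)$ with $0\leq j<K$ lie in distinct cosets in $\mathcal H$. We regard $w$ as a vector on $\mathcal H$ supported on these cosets. By \eqref{Gw} we have $|G|^2=\sum_{M,M'}w_M\overline{w_{M'}}\Psi_{M,M'}$, and Cauchy's inequality gives
\[
\Big|\M_R|G|^2(z)-\|G\|_2^2\Big|\leq\|w\|^2\,\delta(z).
\]
The disc $D(i,1)$ is covered by $O(1)$ fundamental domains for $\Gamma$, and $\delta$ is $\Gamma$-invariant. Hence $\mathcal E\ll\|w\|^2\|\delta\|_2$.

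The mean value of $\delta^2$ may be computed on $\Gamma'\backslash\HH$. Applying Lemma \ref{gap} to each entry of $\Psi$ and adding the squares, we obtain
\[
\|\delta\|_2\ll Re^{-(1/2-\theta)R}\,\big\|\,\|\Psi\|_{\mathrm{HS}}\big\|_2 .
\]
Now $\|\Psi(z)\|_{\mathrm{HS}}=\sum_{M\in\mathcal H}|\Phi(Mz)|^2\leq[\Gamma:\Gamma_1(N)]\,T_K(z)$. By Lemma \ref{hecke} we get $\|\delta\|_2\ll B^{\theta-1/2+\epsilon}K^{1+\epsilon}$. Since $\|w\|^2=\|\alpha\|^2/K$, the lemma follows.
\end{proof}

Proposition \ref{variance} follows from \eqref{split} and Lemmas \ref{zero} and \ref{nonzero}.

\section{Cauchy--Schwarz and the case of cusp forms}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Let $f$ have weight $\kappa$, level $N$ and nebentypus $\chi$. The function
\[
\Phi(\xi+iy)=y^{\kappa/2}f(\xi+iy)=y^{1/2}\sum_{n\geq1}\lambda_f(n)W(ny)e(n\xi),\qquad W(u)=u^{(\kappa-1)/2}e^{-2\pi u},
\]
is bounded, so Proposition \ref{variance} applies to a constant multiple of it. We use the bound $|\lambda_f(n)|\leq\tau(n)$ of Deligne \cite{De} and Deligne--Serre \cite{DS}. The Hecke relation $\lambda_f(dn)=\sum_{l\mid(d,n)}\mu(l)\chi(l)\lambda_f(d/l)\lambda_f(n/l)$ gives
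\[
U_d\Phi(z)=\sum_{l\mid d}\frac{\mu(l)\chi(l)\lambda_f(d/l)}{(dl)^{1/2}}\,\Phi(dlz).
\]
Each $\Phi(dlz)$ has the same norm as $\Phi$. Hence $\nu(d)\ll d^\epsilon$.

By a dyadic subdivision we may replace the range of $b$ by $B\leq b<2B$. Let $1\leq u\leq2$, $y=u/(KB)$ and $n=a+Kb$. Then $ny=bu/B+O(1/B)$, and both $ny$ and $bu/B$ lie in $[1,6]$, where $W$ is smooth and positive. Therefore
\[
\lambda_f(n)=\frac{\widehat\Phi(n,y)}{y^{1/2}\,W(bu/B)}+O\Big(\frac{(KB)^\epsilon}B\Big).
\]
The error term contributes $O((KB)^\epsilon(K/B)^{1/2}\|\alpha\|\|\beta\|)$ to the bilinear form. In the other term we integrate over $u$ and apply Cauchy's inequality in $b$ and $u$. This gives
\[
\ll(KB)^{1/2}\|\beta\|\,\mathcal V^{1/2}\ll(KB)^{1/2+\epsilon}\big(K^{-1}+B^{\theta-1/2}\big)^{1/2}\|\alpha\|\,\|\beta\| ,
\]
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
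Let $K=g^j\asymp x^{25/89}$ and $B=x/K$. The elements $n\geq K$ of $\A$ are exactly the numbers $a+Kb$ with $a\in\A_j$ and $b\in\A$. Those with $b\leq B$ form a set which differs from $\A(x)$ by $O(K)$ elements, all at most $2x$. We apply Theorem \ref{bilinear} to the indicator functions of $\A_j$ and $\A(B)$. Here $\|\alpha\|\|\beta\|\ll x^{\sigma/2}$, and both $B^{1/2}$ and $K^{1/2}B^{1/4+\theta/2}$ are $\asymp x^{32/89}$.
\end{proof}

\section{Analysis of the Eisenstein series}

From now on $\lambda(n)$ denotes either $\tau(n)$ or $r(n)$. For $\tau(n)$ we take the Eisenstein series of weight $0$ and level $1$ (see \cite[Chapter 3]{Iw})
\[
\Phi(\xi+iy)=y^{1/2}\Big(\log\frac y{4\pi}+\gamma_0\Big)+y^{1/2}\sum_{n\neq0}\tau(|n|)W(|n|y)e(n\xi),
\]
where $W(u)=2K_0(2\pi u)$ and $K_0$ is the Bessel function. For $r(n)$ we take $\Phi(z)=(\operatorname{Im}z)^{1/2}\Theta(z)^2$ with $\Theta(z)=\sum_{n\in\Z}e(n^2z)$. It has weight $1$ and level $4$, and we put $W(u)=e^{-2\pi u}$. In both cases $W$ is smooth and positive, and
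\begin{equation}\label{coeff}
\widehat\Phi(n,y)=y^{1/2}\lambda(n)W(ny)\qquad(n\geq1).
\end{equation}

Let $(h,m)=1$ and $z=h/m+t+iy$, and put $Y=y/(m^2(t^2+y^2))$. This is the imaginary part of $\gamma z$ for any $\gamma\in\Gamma$ sending $h/m$ to $\infty$. We define
\[
\begin{array}{llll}
s(h,m)=\dfrac1m,&\phi_m(t)=\dfrac{\log(Y/4\pi)+\gamma_0}{(t^2+y^2)^{1/2}},&P_m(n)=\log\dfrac n{m^2}+2\gamma_0&\text{for }\tau,\\[4mm]
s(h,m)=\dfrac{S(h,m)^2}{m^2},\quad&\phi_m(t)=\dfrac i{2(t+iy)},&P_m(n)=\pi&\text{for }r,
\end{array}
\]
where $S(h,m)=\sum_{j\bmod m}e(hj^2/m)$. In both cases $|s(h,m)|\leq2/m$. We also put
\[
A_m(n)=\sideset{}{^\star}\sum_{h\bmod m}s(h,m)\,e\Big(-\frac{hn}m\Big).
\]

\begin{lemma}\label{cusp}
In both cases the following hold.
\begin{enumerate}
\item If $Y\geq1/2$, then $\Phi(z)=y^{1/2}s(h,m)\phi_m(t)+O(e^{-Y})$.
\item For all $z\in\HH$ we have $\Phi(z)\ll\hgt(z)^{1/2}\log(2+\hgt(z))$.
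\item For $n\geq1$ the improper integral $\int_{\mathbb R}\phi_m(t)e(-nt)\,dt$ equals $W(ny)P_m(n)$.
\item We have $A_m(n)\ll(m,n)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\tau$ this is the Fourier expansion at $\gamma z$. For $r$, put $w=t+iy$. Poisson summation gives
\[
\Theta\Big(\frac hm+w\Big)=\frac1{m(-2iw)^{1/2}}\sum_{l\in\Z}e\Big(-\frac{l^2}{4m^2w}\Big)\sum_{j\bmod m}e\Big(\frac{hj^2+lj}m\Big).
\]
The Gauss sums are at most $(2m)^{1/2}$ in absolute value, and the exponential has modulus $e^{-\pi l^2Y/2}$. On squaring, the term $l=0$ gives the main term, and the rest contributes $O(Y^{1/2}e^{-\pi Y/2})$ to $\Phi(z)$.

(2) If $\hgt(z)=y$, we use the Fourier expansion. Otherwise $\hgt(z)=Y$ for some $h/m$, and we use (1).

(3) For $r$ this is the residue theorem. For $\tau$ we use the classical formula
\[
\int_{\mathbb R}Y^se(-nt)\,dt=\frac{2\pi^s}{\Gamma(s)}\,\frac{y^{1/2}n^{s-1/2}}{m^{2s}}\,K_{s-1/2}(2\pi ny),\qquad\operatorname{Re}s>0,
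\]
and its derivative at $s=1/2$. The derivative of the Bessel function in its order vanishes there, and $\Gamma'/\Gamma(1/2)=-\gamma_0-\log4$. So the logarithmic derivative of the right side at $s=1/2$ is $\log(4\pi n/m^2)+\gamma_0$. This gives the claim.

(4) Let $c_m(n)$ be the Ramanujan sum, so that $|c_m(n)|\leq(m,n)$. For $\tau$ we have $mA_m(n)=c_m(n)$. For $r$, let $\chi_4$ be the non-trivial character modulo $4$. Then $S(h,m)^2$ equals $\chi_4(m)m$ if $4\nmid m$, and $2i\chi_4(h)m$ if $4\mid m$. Accordingly $mA_m(n)$ equals $\chi_4(m)c_m(n)$ or $c_m(n-m/4)-c_m(n+m/4)$.
\end{proof}

We now cut $\Phi$ at height $K$:
\[
\Phi^\flat=\Phi\cdot\mathbf 1_{\hgt\leq K},\qquad\Phi^\sharp=\Phi\cdot\mathbf 1_{\hgt>K}.
\]
Both functions have the same weight and level as $\Phi$. Let $K\geq2$ and $y<1$. The points on the line $\operatorname{Im}z=y$ with $\hgt(z)>K$ form disjoint intervals $|t|<t_m$ around the fractions $h/m$ with $m<(Ky)^{-1/2}$, where
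\[
t_m^2+y^2=\frac y{Km^2}.
\]
By Lemma \ref{cusp}(1),
\begin{equation}\label{sharp}
\begin{gathered}
y^{-1/2}\,\widehat{\Phi^\sharp}(n,y)=\sum_{m<(Ky)^{-1/2}}A_m(n)J_m(n)+O(y^{-1/2}e^{-K}),\\
J_m(n)=\int_{-t_m}^{t_m}\phi_m(t)e(-nt)\,dt .
\end{gathered}
\end{equation}

\section{Final estimates}

We now prove Theorem \ref{main}(2). Put
\[
\eta=\frac14\Big(\frac\sigma2-\frac{32}{89}\Big),\qquad K=g^j\asymp x^{25/89},\qquad g^k\asymp x^{1-2\eta},
\]
so that $j\leq k$ for large $x$. Consider the disjoint blocks
\[
\B=X+\A_k,\qquad X\in g^k\A,\qquad x^{1-\eta}\leq X\leq x .
\]
Their union differs from $\A(x)$ by $O(x^{\sigma(1-\eta)})$ elements, all at most $2x$. These elements make an admissible contribution to both sides of the two formulae. So it is enough to treat a single block. Note that
\begin{equation}\label{size}
|\B|^{1/2}\gg x^{\sigma/2-\eta}=x^{32/89+3\eta}.
\end{equation}

Put $B=X/K\ll x^{64/89}$ and $y=u/X$ with $1\leq u\leq2$. For $n\in\B$ we have $ny=u+O(x^{-\eta})$. By \eqref{coeff},
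\begin{equation}\label{decomp}
\sum_{n\in\B}\lambda(n)=\int_1^2\frac{\mathcal S^\flat(u)+\mathcal S^\sharp(u)}{W(u)}\,du+O\big(|\B|x^{-\eta+\epsilon}\big),
\end{equation}
where
\[
\mathcal S^\flat(u)=y^{-1/2}\sum_{n\in\B}\widehat{\Phi^\flat}(n,y),\qquad\mathcal S^\sharp(u)=y^{-1/2}\sum_{n\in\B}\widehat{\Phi^\sharp}(n,y).
\]
In \eqref{sharp} we have $m<B^{1/2}$ and $t_m<1$, and
\begin{equation}\label{phi}
\phi_m(t)\ll\frac{\log x}{|t|+y}\qquad(|t|\leq t_m).
\end{equation}

\begin{lemma}\label{flat}
We have $\int_1^2|\mathcal S^\flat(u)|\,du\ll|\B|x^{-c}$.
\end{lemma}

\begin{proof}
By \eqref{sharp}, \eqref{phi} and Lemma \ref{cusp}(4), we have $y^{-1/2}\widehat{\Phi^\sharp}(n,y)\ll x^\epsilon$ for $n\in\B$. By \eqref{coeff} the same bound holds for $\Phi^\flat$.

Write $n=a+Kb$ with $a\in\A_j$ and $b\in B+\A_{k-j}$. By Lemma \ref{small}(2), the terms with $(a,K)>x^\eta$ contribute $O(|\B|x^{-c\eta+\epsilon})$. Let $\alpha$ be the indicator function of the remaining $a$.

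Lemma \ref{cusp}(2) gives $|\Phi^\flat|^2\ll(\log x)^2H_K$. Hence $\|U_d\Phi^\flat\|_2^2\leq\|\Phi^\flat\|_2^2\ll(\log x)^3$, so that $\nu(d)\ll dx^\epsilon$ for $\Phi^\flat$. By Cauchy's inequality in $b$ and $u$, and Proposition \ref{variance}, the remaining terms contribute
\[
\ll x^\epsilon(KB)^{1/2}|\B|^{1/2}\Big(\frac{x^\eta}K+B^{\theta-1/2}\Big)^{1/2}\ll|\B|^{1/2}x^{32/89+\eta}.
\]
By \eqref{size} this is $O(|\B|x^{-2\eta})$.
\end{proof}

For $m\mid g^\infty$, let $\mathfrak a(m)$ be the average of $A_m(n)$ over $n\in\A_l$, for any $l$ with $m\mid g^l$. It does not depend on $l$. Since $3\sigma/2-1>1/14$, Lemma \ref{sieve} with a sufficiently large number of digits gives
\begin{equation}\label{tail}
\sum_{\substack{m\mid g^\infty\\ m>M}}|\mathfrak a(m)|\log 2m\ll M^{-1/14}\qquad(M\geq1).
\end{equation}

\begin{lemma}\label{major}
Uniformly for $1\leq u\leq2$,
\[
\mathcal S^\sharp(u)=W(u)\,|\B|\sum_{m\mid g^\infty}\mathfrak a(m)P_m(X)+O\big(|\B|e^{-c\sqrt{\log x}}\big).
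\]
\end{lemma}

\begin{proof}
We insert \eqref{sharp}, whose error term is negligible. Let $M_0=\exp(c_1\sqrt{\log x})$ with a small constant $c_1>0$. By \eqref{phi}, the moduli $m>M_0$ contribute
\[
\ll(\log x)^2\sup_t\sum_{M_0<m<B^{1/2}}\frac1m\sideset{}{^\star}\sum_{h\bmod m}\Big|F_k\Big(\frac hm+t\Big)\Big| .
\]
By Lemma \ref{sieve} and \eqref{size}, this is $\ll|\B|(\log x)^2(M_0^{-1/14}+x^{-2\eta})$.

Now let $m\leq M_0$. We have $\phi_m'(t)\ll(1+|\log Y|)/(t^2+y^2)$. One integration by parts shows that, for $n\in\B$,
\[
\int_{|t|>t_m}\phi_m(t)e(-nt)\,dt\ll\frac{\log x}{n(t_m+y)}\ll\frac{m\log x}{B^{1/2}}.
\]
Lemma \ref{cusp}(3) therefore gives $J_m(n)=W(u)P_m(X)+O(x^{-\eta}\log x)$. As $A_m(n)\ll1$, these moduli contribute
\[
W(u)\sum_{m\leq M_0}P_m(X)\sum_{n\in\B}A_m(n)+O\big(|\B|x^{-\eta/2}\big).
\]
By Lemma \ref{small}(1), the terms with $m\nmid g^\infty$ are in total
\[
\ll|\B|\,M_0(\log x)\exp\Big(-\frac{ck}{\log2M_0}\Big),
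\]
which is admissible if $c_1$ is small enough. If $m\mid g^\infty$ and $m\leq M_0$, then $m$ divides $g^k$, and hence $X$, for large $x$. The sum over $n$ is then $|\B|\mathfrak a(m)$. Finally we extend the sum to all $m\mid g^\infty$ by \eqref{tail}.
\end{proof}

We insert Lemmas \ref{flat} and \ref{major} in \eqref{decomp}, use $P_m(X)=P_m(n)+O(x^{-\eta})$ for $n\in\B$, and sum over the blocks. This gives
\[
\sum_{n\in\A(x)}\lambda(n)=\sum_{n\in\A(x)}\ \sum_{m\mid g^\infty}\mathfrak a(m)P_m(n)+O\big(x^\sigma e^{-c\sqrt{\log x}}\big).
\]
These are the two formulae of Theorem \ref{main}(2), with
\[
C_1=\sum_{m\mid g^\infty}\mathfrak a(m),\qquad C_0=2\sum_{m\mid g^\infty}\mathfrak a(m)(\gamma_0-\log m)
\]
in the case of $\tau$, and $C_2=\pi\sum_{m\mid g^\infty}\mathfrak a(m)$ in the case of $r$.

It remains to identify the constants. The sum $\sum_{m\mid g^\infty}\mathfrak a(m)$ is the limit, as $l\to\infty$, of the average of $\sum_{m\mid g^l}A_m(n)$ over $n\in\A_l$. For $r$, orthogonality of additive characters gives
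\[
\sum_{m\mid g^l}A_m(n)=g^{-l}\,\#\{u,v\bmod g^l:u^2+v^2\equiv n\bmod g^l\},
\]
and we get the stated value of $C_2$. For $\tau$, multiplicativity gives
\[
\sum_{m\mid g^l}\frac{c_m(n)}m=\frac{\varphi(g)}g\,\tau\big((n,g^l)\big),
\]
unless $n$ is divisible by the full power of some prime in $g^l$. In that case $(n,g^l)\geq2^l$. By Lemma \ref{small}(2) this happens for a proportion $O(2^{-cl})$ of $\A_l$, and both sides are bounded by a fixed power of $2l$. We obtain the stated value of $C_1$, and in particular $C_1\geq\varphi(g)/g>0$. Theorem \ref{main} is proved. \qed

\end{document}
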